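\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\VV}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bT}{\mathbf T}
\newcommand{\fl}{\mathfrak l}
\newcommand{\st}{\mathrm{st}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\res}{res}
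\DeclareMathOperator{\Pic}{Pic}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[A short proof of rationality for Bianchi Stark--Heegner cycles]
{The rationality of base--change Bianchi Stark--Heegner cycles -- A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Venkat's theorem that the Stark--Heegner class
attached to a base--change Bianchi newform and the trivial character comes
from a global Selmer class. A Hecke operator moves the computation of its
logarithm to level prime to $p$, where it becomes a limit of classical
geodesic periods. The proof uses no Bianchi eigenvariety, no $p$-adic
$L$-function over a field other than $\Q$, no formula for the
$\mathcal L$-invariant and no explicit archimedean constant. It also removes
the sign, non-vanishing and squareness assumptions of the original argument.
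\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When the $L$-function of a modular form has sign $-1$, the conjectures of
Birch--Swinnerton-Dyer and Bloch--Kato call for a non-zero Selmer class. Over
imaginary quadratic fields, complex multiplication supplies a candidate.
Darmon \cite{Dar01} proposed a $p$-adic candidate over real quadratic fields.
His construction was carried to imaginary quadratic base fields by
Trifkovi\'c \cite{Tri06}, to higher weight by Rotger--Seveso \cite{RS12}, and
to both at once by Venkat--Williams \cite{VW21}. These classes are local by
definition, and the problem is to show that they are global. Venkat
\cite{Ven21} treated Bianchi forms that arise by base--change from $\Q$. This
article gives a simpler proof of his main theorem.

\subsection{Set--up}
Let $F$ be an imaginary quadratic field of class number one and discriminant
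$D_F$. Let $f\in S_{k_0+2}(\Gamma_0(N))$ be a newform, where $k_0\ge0$ is
even and $N=pM$ is square--free and prime to $D_F$. Suppose that
$a_p(f)=p^{k_0/2}$. Write $\cF$ for the base--change of $f$ to $F$. Let
$K=F(\sqrt d)$ be a quadratic extension whose relative discriminant $(d)$ is
prime to $N$. The hypotheses of \cite{Ven21} are as follows.
\begin{itemize}
\item (\textbf{Heeg--Hyp}) The prime $p$ is inert in $F$, and an odd number
of the primes dividing $M$ are inert in $F$.
\item (\textbf{SH--Hyp}) The prime $p\cO_F$ is inert in $K$, and every prime
of $F$ dividing $M$ splits in $K$.
\end{itemize}
Fix an isomorphism $\C\cong\overline\Q_p$ and a sufficiently large finite
extension $L/\Q_p$ containing $K_p$. As in \cite{VW21,Ven21}, the
representation $\VV=V_p(f)(k_0/2+1)$ and its Selmer groups have coefficients
in $L$. Enlarging $L$ affects none of the statements below. The restriction
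of $\VV$ to $G_F$ is $V_p(\cF)(k_0/2+1)$.

Let $\mathrm D_{\mathbf 1}$ be the Stark--Heegner cycle of the trivial
character. Its image $\Phi^{\AJ}(\mathrm D_{\mathbf 1})$ lies in an $L$-line
built from modular symbols. The comparison map $\varphi$ of
\cite[Lemma 4.4, Theorem 4.5]{VW21} identifies that line with the tangent
space of $\VV|_{G_{\Q_p}}$. The Bloch--Kato exponential carries the tangent
space onto the line $\mathrm H^1_\st(\Q_p,\VV)$, which we regard inside
$\mathrm H^1_\st(K_p,\VV)$; in \cite[\S6]{Ven21} this target line is written
$\mathrm H^1_\st(L,\VV)$. Therefore
\begin{equation}\label{eq:line}
\exp_{\mathrm{BK}}\circ\,\varphi\bigl(\Phi^{\AJ}(\mathrm D_{\mathbf 1})\bigr)
=J\cdot e,
\end{equation}
where $e$ is a generator of $\mathrm H^1_\st(\Q_p,\VV)$ and $J\in L$ is the
$p$-adic integral recalled in \eqref{eq:J}.

\subsection{Main results}

\begin{theorem}\label{thm:main}
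There is a class $\mathcal S_K\in\Sel_\st(K,V_p(\cF)(k_0/2+1))$ with
\[
\exp_{\mathrm{BK}}\circ\,\varphi\bigl(\Phi^{\AJ}(\mathrm D_{\mathbf 1})\bigr)
=\res_p(\mathcal S_K).
\]
It can be chosen to be the restriction of a class in $\Sel_\st(\Q,\VV)$.
\end{theorem}

The main theorem of \cite[\S1.2]{Ven21} is the first assertion, under the
condition $\omega_M=(-1)^{(k_0+2)/2}$ on the Atkin--Lehner sign of $\cF$. Its
proof in \cite[\S6]{Ven21} also assumes that the central value of $\cF$
twisted by the character of $K/F$ is non-zero, and that a normalisation of
this value is a square in $\Q(\cF)$. None of the three conditions is used
here.

Put
\[
m_n=(p-1)p^n,\qquad k_n=k_0+2m_n\qquad(n\ge1).
\]
For a Bianchi modular symbol $\phi$ of level $M$, let $\cP_K(\phi)$ be the
sum of its periods over the closed geodesics attached to $K$; see
\eqref{eq:PK}. The central step is the following formula.

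\begin{theorem}\label{thm:limit}
For $n$ in a suitable infinite set there are classical base--change
eigensymbols $\phi_n$, of weight $k_n$ and level $M$, such that
\[
J=\lim_{n\to\infty}\frac{\cP_K(\phi_n)}{k_n-k_0}.
\]
\end{theorem}

Two observations prove it. First, $\cF$ does not occur in level $M$, so a
Hecke operator brings the cycle to degree zero over a \emph{single vertex} of
the Bruhat--Tits tree. The $\mathcal L$-invariant then drops out, and $J$ is a
sum of integrals of functions $\log(q/\tilde q)$ with $q,\tilde q$ unit-valued
polynomials. Second,
$\log(q/\tilde q)=\lim(q^{m_n}-\tilde q^{m_n})/m_n$. The difference quotient
is thus taken in the integrand, and the symbols only have to converge. A
convergent sequence of symbols exists by compactness.

Waldspurger's formula shows that $\cP_K(\phi_n)^2$ is a convergent multiple
of the Mazur--Kitagawa function of $f$ at $k_n$. This gives the next result,
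which implies Theorem~\ref{thm:main}. Here $\kappa_f\in\Sel_\st(\Q,\VV)$ is
the Heegner class of Theorem~\ref{thm:seveso} if $L(f,s)$ has sign $-1$, and
$\kappa_f=0$ otherwise.

\begin{theorem}\label{thm:compare}
We have $J=s\cdot\log\kappa_f$ for some $s\in L\cap\overline\Q$.
\end{theorem}

\subsection{Comparison to relevant literature}
The plan of varying the weight, factoring an $L$-function and appealing to
Heegner points is due to Bertolini--Darmon \cite{BD07,BD09}. Seveso
\cite{Sev12,Sev14} extended it to higher weight, and Hern\'andez--Molina
\cite{HM22} study such weight derivatives over totally real fields.

Venkat follows this plan with an analytic family of Bianchi symbols, taken
from the eigenvariety of \cite{BSW21}. He spreads the family over all
lattices in $F_p^2$, develops semidefinite integrals, and invokes the formula
for the $\mathcal L$-invariant as a derivative of $a_p$. He then builds and
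factors a $p$-adic $L$-function over $K$, using explicit Waldspurger
formulas. These steps are not needed here, and no result of \cite{Ven21} is
used. As in that paper, the global class comes from Seveso's theorem on
elliptic modular forms. Our other inputs are the construction of the cycles,
Coleman families over $\Q$ with their $p$-adic $L$-functions, Williams'
control theorem, Waldspurger's original formula and Rohrlich's non-vanishing
theorem.

Several of our devices have precedents. Limits along weights such as $k_n$ go
back to Serre \cite{Ser73}. Hecke operators are used to reach degree zero in
\cite{GMS15}, and in combination with a weight derivative in \cite{BDGR24}.
Periods are compared through an auxiliary twist in \cite{BD07,BSW21}.
Proposition~\ref{prop:periods}(ii) is a Bianchi analogue of formulas of
Kohnen \cite{Koh85} and Popa \cite{Pop06}, and is a less explicit counterpart
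of \cite[Appendix A]{Ven21}.

\section{Review of Bianchi Stark--Heegner cycles}\label{sec:review}

\subsection{Bianchi modular symbols}\label{ss:symbols}
Write $\cO=\cO_F$ and $\Nm z=z\bar z$. Let $R\subset M_2(\cO)$ be the order
of matrices that are upper triangular modulo $M$. Put
$\Gamma_0(M)=R^\times$ and $\Gamma=R[1/p]^\times$, and define
$\Gamma_0(N)\subset\Gamma_0(M)$ in the same way. Let
$\Delta=\Div^0(\mathbb P^1(F))$, a finitely generated
$\Z[\Gamma_0(N)]$-module.

For even $k$, let $V_k$ be the space of polynomials over $L$ that are
homogeneous of degree $k$ in $x,y$ and of degree $k$ in $\bar x,\bar y$. We
view them as functions of a column vector $v=(x,y)\in F_p^2$, with the action
\begin{equation}\label{eq:action}
(gP)(v)=\Nm(\det g)^{k/2}P(g^{-1}v),\qquad g\in\GL_2(F_p).
\end{equation}
Scalars act trivially and multiplication of polynomials is equivariant. A
\emph{symbol} of weight $k$ and level $M$ (resp.\ $N$) is a linear form
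$\phi(\delta,P)$ on $\Delta\otimes V_k$ invariant under $\Gamma_0(M)$
(resp.\ $\Gamma_0(N)$).

For a prime $\fl=(\varpi)\nmid N$ put
$T_\fl=\smat\varpi001+\sum_{a\bmod\fl}\smat1a0\varpi$. This acts on
coinvariants for each of our three groups, and dually on symbols. The
eigenvalue attached to a Bianchi newform $\cG$ of weight $k+2$ is
$T_\fl(\cG)=a_\fl(\cG)\Nm(\fl)^{-k/2}$. The Eichler--Shimura--Harder
isomorphism \cite{Har87} and strong multiplicity one give two facts.
\begin{itemize}
\item The eigenvalues of a cuspidal newform cut out a line in the symbols of
its own level. This line is defined over $\overline\Q$. We fix an algebraic
generator $\phi_\cF$ for $\cF$.
\item The eigenvalues of $\cF$ do not occur in weight $k_0$ and level $M$.
\end{itemize}

\subsection{Overconvergent and harmonic modular symbols}\label{ss:harmonic}
Let $\bA$ be the Banach space of functions $h:\cO_p\to L$ such that
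$h(a+pt)$ lies in the Tate algebra $L\langle t,\bar t\rangle$ for every $a$.
Its norm is the maximum of the Gauss norms. Identify $h$ with the function
$\Nm(y)^kh(x/y)$ on $\cO_p\times\cO_p^\times$. Then \eqref{eq:action} defines
an isometric weight $k$ action of those matrices in $\GL_2(\cO_p)$ that are
upper triangular modulo $p$, and $V_k\subset\bA$. An \emph{overconvergent
symbol} of weight $k$ is a $\Gamma_0(N)$-invariant linear form $\Theta$ on
$\Delta\otimes\bA$, continuous in the second variable. Set
\begin{equation}\label{eq:Up}
(U_p\Theta)(\delta,h)=\sum_{a\in\cO/p}
\Theta\Bigl(\smat1{-a}0p\delta,\;h(a+pt)\Bigr).
\end{equation}

\begin{theorem}[Williams {\cite[Corollary 5.9]{Wil17}}]\label{thm:control}
If $v_p(\alpha)<k+1$, restriction to $V_k$ is a Hecke-equivariant
isomorphism from the overconvergent symbols of weight $k$ with $U_p=\alpha$
to the symbols of weight $k$ and level $N$ with $U_p=\alpha$.
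\end{theorem}

The radius of analyticity does not matter here, because \eqref{eq:Up} extends
an eigensymbol uniquely to all locally analytic functions.

Let $X$ be the set of primitive vectors in $\cO_p^2$. The \emph{harmonic
symbol} $\mu=\Phi_\cF^{\mathrm{har}}$ of \cite{BSW19} and
\cite[\S3]{VW21} is a bilinear form $\mu(\delta,h)$. Here $h$ is a locally
$\Q_p$-analytic function on $F_p^2\setminus\{0\}$ with
$h(zv)=\Nm(z)^{k_0}h(v)$, which we identify with its restriction to $X$. It
has the following properties.
\begin{itemize}
\item[(a)] It is $\Gamma$-invariant, and it has the eigenvalues of $\cF$
under the $T_\fl$ and under the Atkin--Lehner matrix $w=\smat0{-1}M0$.
\item[(b)] It vanishes on $\Delta\otimes V_{k_0}$.
\item[(c)] Its restriction $\mu|_{\cO_p}$ to functions supported on
$\{x/y\in\cO_p\}$ is the overconvergent lift of $\phi_\cF$.
\end{itemize}
The references work, modulo scalars, with a subgroup of finite index in
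$\Gamma$. Invariance under all of $\Gamma$ holds because the $U_p$-eigenvalue
of $\cF$ is $+p^{k_0}$. Every ball in $\mathbb P^1(F_p)$ is a
$\Gamma$-translate of $\cO_p$. So, by (a) and (c), $\mu$ takes algebraic
values on functions given locally by elements of $V_{k_0}$ with algebraic
coefficients.

\subsection{The $p$-adic Abel--Jacobi map}
Let $\cH=K_p\setminus F_p$, and let $z\mapsto z'$ be the conjugation of
$K_p/F_p$. Put $\bC=\Delta\otimes\Div(\cH)\otimes V_{k_0}$. Let
$\bC^0_\Gamma$ be the image in the coinvariants $\bC_\Gamma$ of
$\Delta\otimes\Div^0(\cH)\otimes V_{k_0}$. For an embedding $\rho:K_p\to L$
set
\begin{equation}\label{eq:AJ}
\AJ_\rho\bigl(\delta\otimes([\tau]-[\upsilon])\otimes P\bigr)
=\mu\Bigl(\delta,\,P\log\rho\Bigl(\frac{x-\tau y}{x-\upsilon y}\Bigr)\Bigr)
-\mathcal L_\rho\sum_{\mathbf e}\mu(\delta,P1_{U_{\mathbf e}}).
\end{equation}
The sum runs over the edges of the Bruhat--Tits tree between the reductions
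of $\tau$ and $\upsilon$, and $U_{\mathbf e}$ is the ball of $\mathbf e$. The
$\mathcal L$-invariant $\mathcal L_\rho$ is the scalar for which
\eqref{eq:AJ} defines a linear form on $\bC_\Gamma^0$
\cite[Corollary 3.17]{VW21}. We shall not need its value.

Modulo $V_{k_0}$, the integrands in \eqref{eq:AJ} are
$\GL_2(F)$-equivariant. Hence (a) and (b) give
\begin{equation}\label{eq:equiv}
\AJ_\rho\circ\,T_\fl=T_\fl(\cF)\AJ_\rho,\qquad
\AJ_\rho\circ\,w=\omega_M\AJ_\rho,
\end{equation}
where $\omega_M$ is the product of the local Atkin--Lehner signs of $\cF$ at
the primes dividing $M$.

\subsection{Stark--Heegner cycles}\label{ss:cycles}
For $\tau\in\cH$ define
\[
q_\tau=\Nm\Bigl(\frac{\sqrt d}{\tau-\tau'}\,(x-\tau y)(x-\tau'y)\Bigr)\in V_2.
\]
The quadratic form in brackets has coefficients in $F_p$. Direct
substitution gives $q_{g\tau}=gq_\tau$ and $q_{\tau'}=q_\tau$.

The \emph{orientation} of an $\cO$-algebra embedding
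$\Psi:\cO_K[1/p]\to R[1/p]$ is its upper left entry modulo $M$. The
$\Gamma$-conjugacy classes with a fixed orientation form a torsor
$\mathcal E$ under $\Pic(\cO_K[1/p])=\Pic(\cO_K)$
\cite[Proposition 2]{Tri06}. Let $\tau_\Psi\in K$ be defined by
$\Psi(z)\binom{\tau_\Psi}1=z\binom{\tau_\Psi}1$. Let $u$ generate the units
of $\cO_K$ of relative norm one modulo torsion, and put
$\gamma_\Psi=\Psi(u)$. Set
\[
D_\Psi=([\gamma_\Psi\infty]-[\infty])\otimes[\tau_\Psi]\otimes
q_{\tau_\Psi}^{k_0/2},\qquad D=\sum_{\Psi\in\mathcal E}D_\Psi .
\]
Since $\gamma_\Psi$ fixes $\tau_\Psi$, the class of $D_\Psi$ in $\bC_\Gamma$
is unchanged if $\infty$ is replaced by another cusp. It therefore depends
only on the class of $\Psi$. The cycle $\mathrm D_{\mathbf 1}$ is a non-zero
algebraic multiple of $D$.

All linear extensions of $\AJ_\rho$ to $\bC_\Gamma$ agree on $D_\Psi$
\cite[Theorem 6.5]{VW21}; equivalently, $D_\Psi\in\bC^0_\Gamma$. (Indeed the
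degree of $D_\Psi$ comes from $\mathrm H_1(\Gamma,V_{k_0})$, which vanishes
by \cite{Ser70}.) The map $\Phi^{\AJ}$ of \cite{Ven21} is the sum of the
Abel--Jacobi maps over the two embeddings of $F_p$ in $L$. Thus
\eqref{eq:line} holds with
\begin{equation}\label{eq:J}
J=\AJ_{\rho_1}(D)+\AJ_{\rho_2}(D),
\end{equation}
where $\rho_1,\rho_2$ are extensions of these two embeddings to $K_p$.

\section{The Abel--Jacobi image in level prime to $p$}\label{sec:AJ}

Let $\cH_*\subset\cH$ be the set of integral $\tau$ for which $\tau-\tau'$ is
a unit. These are the points that reduce to the standard vertex, and
$\GL_2(\cO_p)$ preserves them. For $\tau\in\cH_*$ the polynomial $q_\tau$ has
integral coefficients and maps $X$ to $\Z_p^\times$.

As $\Gamma$ is transitive on vertices, we may choose the representatives
$\Psi\in\mathcal E$ with $\tau_\Psi\in\cH_*$. Then $\Psi(\cO_K)\subset R$,
and $D$ is an element of
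$\bC_*=\Delta\otimes\Div(\cH_*)\otimes V_{k_0}$. For a symbol $\phi$ of
weight $k$ and level $M$ we define
\begin{equation}\label{eq:PK}
\cP_K(\phi)=\sum_{\Psi\in\mathcal E}
\phi\bigl([\gamma_\Psi\infty]-[\infty],\;q_{\tau_\Psi}^{k/2}\bigr).
\end{equation}
Let $Z\mapsto Z'$ be the involution of $\bC$ that sends $[\tau]$ to
$[\tau']$. It commutes with $\GL_2(F)$.

\begin{lemma}\label{lem:AL}
We have $\AJ_\rho(D')=\AJ_\rho(D)$ for every $\rho$.
\end{lemma}

\begin{proof}
A prime of $M$ that splits in $F$ contributes two equal signs to $\omega_M$.
At an inert prime, the base--change of an unramified quadratic twist of the
Steinberg representation is the Steinberg representation, which has sign
$-1$. So $\omega_M=-1$ by (\textbf{Heeg--Hyp}).

The conjugate embedding $\Psi'(z)=\Psi(z')$ has $\tau_{\Psi'}=\tau_\Psi'$ and
$\gamma_{\Psi'}=\gamma_\Psi^{-1}$. Hence $D_{\Psi'}=-(D_\Psi)'$ in
$\bC_\Gamma$. Both $\Psi\mapsto\Psi'$ and conjugation by $w$ exchange the
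diagonal entries, so $\Psi\mapsto w\Psi'w^{-1}$ permutes $\mathcal E$. It
follows that $wD'=-D$, and \eqref{eq:equiv} gives the lemma.
\end{proof}

\begin{proposition}\label{prop:vertex}
There are a polynomial $T$ in the $T_\fl$ with $T(\cF)=1$, and finitely many
$\delta_i\in\Delta$, $\tau_i,\upsilon_i\in\cH_*$ and $P_i\in V_{k_0}$, such
that
\begin{align}
TD&=\sum_i\delta_i\otimes([\tau_i]-[\upsilon_i])\otimes P_i
\quad\text{in }(\bC_*)_{\Gamma_0(M)},\label{eq:TD}\\
2J&=\sum_i\mu\bigl(\delta_i,\;P_i\log(q_{\tau_i}/q_{\upsilon_i})\bigr).
\label{eq:2J}
\end{align}
\end{proposition}

\begin{proof}
The finite-dimensional space $(\Delta\otimes V_{k_0})_{\Gamma_0(M)}$ is dual
to the symbols of level $M$, where $\cF$ does not occur. It is therefore
killed by some $T$ with $T(\cF)=1$. The matrices occurring in $T$ lie in
$\GL_2(\cO_p)$, so $TD\in\bC_*$. Now \eqref{eq:TD} follows from the exact
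sequence
\[
\Delta\otimes\Div^0(\cH_*)\otimes V_{k_0}\longrightarrow
(\bC_*)_{\Gamma_0(M)}\xrightarrow{\ \deg\ }
(\Delta\otimes V_{k_0})_{\Gamma_0(M)} .
\]

Let $Z$ be the right side of \eqref{eq:TD}. By \eqref{eq:equiv} we have
$\AJ_\rho(D)=\AJ_\rho(Z)$ and $\AJ_\rho(D')=\AJ_\rho(Z')$. Lemma~\ref{lem:AL}
then gives
\[
2J=\AJ_{\rho_1}(Z+Z')+\AJ_{\rho_2}(Z+Z').
\]
All points of $Z$ and $Z'$ reduce to the same vertex, so the sums over edges
in \eqref{eq:AJ} are empty. The four logarithms add up to
$\log\mathrm N_{K_p/\Q_p}\bigl(\frac{x-\tau_iy}{x-\upsilon_iy}\bigr)$. This
differs from $\log(q_{\tau_i}/q_{\upsilon_i})$ by a constant, which
contributes nothing by property (b).
\end{proof}

\section{Sequences of Bianchi modular forms and modular symbols}
\label{sec:limits}

We recall a consequence of the existence of a Coleman family through $f$.

\begin{theorem}[Coleman \cite{Col97}]\label{thm:coleman}
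For large $n$ there are newforms $f_n\in S_{k_n+2}(\Gamma_0(M))$ with
coefficients in $L$, and roots $\alpha_n\in L$ of their Hecke polynomials at
$p$, such that $\alpha_n\to p^{k_0/2}$ and $a_\ell(f_n)\to a_\ell(f)$ for all
primes $\ell\ne p$.
\end{theorem}

Let $\cF_n$ be the base--change of $f_n$ to $F$. It is new of level $M$, and
it is cuspidal because $f_n$ is special at the primes dividing $M>1$. Since
$a^{m_n}\to1$ for all $a\in\Z_p^\times$, we have
$T_\fl(\cF_n)\to T_\fl(\cF)$.

Let $\bB$ be the Banach algebra of functions $h:X\to L$ such that
$h(v_0+pv)\in L\langle x,y,\bar x,\bar y\rangle$ for every $v_0\in X$. It
contains every $V_k$. The group $\Gamma_0(M)$ acts on it by isometries, and
$h\mapsto h(t,1)$ maps it continuously to $\bA$.

\begin{proposition}\label{prop:converge}
After passing to a subsequence, there are symbols $\phi_n$ of weight $k_n$
and level $M$, in the eigenline of $\cF_n$, with the following property. If
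$Q_n\in V_{k_n}$ converges in $\bB$ to $h$, then
$\phi_n(\delta,Q_n)\to\mu(\delta,h)$ for all $\delta\in\Delta$.
\end{proposition}

\begin{proof}
The form $\cF_n$ has a $p$-stabilisation with $U_p$-eigenvalue $\alpha_n^2$,
of valuation $k_0$ for large $n$. Theorem~\ref{thm:control} attaches to it a
non-zero overconvergent eigensymbol $\Theta_n$. Let $\Sigma$ be a finite set
of generators of $\Delta$ over $\Z[\Gamma_0(N)]$. The action on $\bA$ is
isometric and $|L^\times|$ is discrete. So the supremum of
$|\Theta_n(\delta,h)|$ over $\delta\in\Delta$ and $\|h\|\le1$ is attained at
some pair $(\delta_0,h_n)$ with $\delta_0\in\Sigma$. Scale $\Theta_n$ to make
this supremum $1$, and pass to a subsequence on which $\delta_0$ is constant.

The group $\Delta$ is countable, $\bA$ is separable and $\cO_L$ is compact.
By a diagonal argument we may suppose that $\Theta_n$ converges pointwise to
some $\Theta$. The uniform bound gives
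$\Theta_n(\delta,b_n)\to\Theta(\delta,b)$ whenever $b_n\to b$ in $\bA$. The
weight $k_n$ action of a matrix on $\bA$ converges to its weight $k_0$
action. Hence $\Theta$ is an overconvergent symbol of weight $k_0$, with the
eigenvalues of $\cF$ under $U_p$ and the $T_\fl$.

We claim that $\Theta\ne0$. The inclusion $L\langle t,\bar t\rangle\to\bA$ is
compact, because expanding on a disc of radius $|p|$ makes the coefficients
of degree $j$ divisible by $p^j$. So we may suppose that $h_n(a+pt)$
converges in $\bA$ to some $h^{(a)}$, for each of the finitely many
representatives $a$ in \eqref{eq:Up}. Then
\[
\alpha_n^2\,\Theta_n(\delta_0,h_n)\longrightarrow
\sum_a\Theta\Bigl(\smat1{-a}0p\delta_0,\;h^{(a)}\Bigr).
\]
The left side has constant absolute value $|p|^{k_0}$, which proves the
claim. By Theorem~\ref{thm:control} and multiplicity one, $\Theta$ is a
non-zero multiple of $\mu|_{\cO_p}$. Rescale all $\Theta_n$ by one constant
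so that $\Theta=\mu|_{\cO_p}$.

Now take the trace to level $M$:
\[
\phi_n(\delta,Q)=p^{-2}\sum_{g\in\Gamma_0(N)\backslash\Gamma_0(M)}
\Theta_n(g\delta,gQ),\qquad Q\in V_{k_n}.
\]
The trace commutes with the $T_\fl$, so $\phi_n$ lies in the eigenline of
$\cF_n$. If $Q_n\to h$, then $h$ is homogeneous of weight $k_0$, and
\[
\phi_n(\delta,Q_n)\longrightarrow
p^{-2}\sum_g\mu\bigl(g\delta,(gh)1_{\cO_p}\bigr)
=p^{-2}\sum_g\mu\bigl(\delta,h1_{g^{-1}\cO_p}\bigr).
\]
The sets $g^{-1}\cO_p$ are the complements of the $p^2+1$ residue discs of
$\mathbb P^1(F_p)$. They cover each point $p^2$ times, so the limit is
$\mu(\delta,h)$.
\end{proof}

From now on $n$ runs through this subsequence.

\begin{lemma}\label{lem:powers}
Let $q\in V_2$ have integral coefficients and map $X$ to $\Z_p$. Then
$q^{m_n}$ converges in $\bB$ to the characteristic function of
$\{|q|=1\}$. If $q(X)\subset\Z_p^\times$, then $(q^{m_n}-1)/m_n\to\log q$ in
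$\bB$.
\end{lemma}

\begin{proof}
Work on one coset $v_0+p\cO_p^2$, where $\|q-q(v_0)\|\le|p|$. If $q(v_0)$ is
not a unit, then $q^{m_n}\to0$. Otherwise $\|q^{m_1}-1\|\le|p|^2$, so that
$q^{m_n}=\exp(m_n\log q)$, and $m_n\to0$ in $\Z_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Consider the map
\[
\bC_*\longrightarrow\Delta\otimes V_{k_n},\qquad
\delta\otimes[\tau]\otimes P\longmapsto\delta\otimes Pq_\tau^{m_n}.
\]
It commutes with $\GL_2(F)\cap\GL_2(\cO_p)$. Its composite with $\phi_n$ is
therefore $\Gamma_0(M)$-invariant, has the Hecke eigenvalues of $\cF_n$, and
sends $D$ to $\cP_K(\phi_n)$. Applying this composite to \eqref{eq:TD} gives
\[
T(\cF_n)\,\frac{\cP_K(\phi_n)}{m_n}
=\sum_i\phi_n\Bigl(\delta_i,\;
P_i\,\frac{q_{\tau_i}^{m_n}-q_{\upsilon_i}^{m_n}}{m_n}\Bigr).
\]
By Lemma~\ref{lem:powers}, Proposition~\ref{prop:converge} and
\eqref{eq:2J}, the right side tends to $2J$. Finally $T(\cF_n)\to1$ and
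$k_n-k_0=2m_n$.
\end{proof}

\section{Central $L$-values and $p$-adic $L$-functions}\label{sec:L}

For a newform $g$ of weight $k+2$, over $\Q$ or $F$, we abbreviate the
central value $L(g,\chi,k/2+1)$ to $L(g,\chi)$. Let $\epsilon_F$ and
$\epsilon_K$ be the characters of $F/\Q$ and $K/F$.

\subsection{Periods of Bianchi modular symbols}
Let $\psi$ be a finite order Hecke character of $F$ of conductor $(c)$ prime
to $N$. We view it as a primitive character of $(\cO/c)^\times$ by
$\psi(a)=\psi((a))$. For a symbol $\phi$ of weight $k$ and level $M$ put
\[
\cP_\psi(\phi)=\sum_{a\in(\cO/c)^\times}\psi(a)\,
\phi\bigl([\infty]-[a/c],\;q_{a/c}^{k/2}\bigr),\qquad
q_r=\Nm\bigl((x-ry)y\bigr)\quad(r\in F).
\]

\begin{lemma}\label{lem:bounded}
The sequence $\cP_\psi(\phi_n)$ converges to an algebraic number.
\end{lemma}

\begin{proof}
For $r=a/c$, Lemma~\ref{lem:powers} gives
$q_r^{k_n/2}\to q_r^{k_0/2}1_{\{|q_r|=1\}}$ in $\bB$. Apply
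Proposition~\ref{prop:converge} and the last sentence of
\S\ref{ss:harmonic}.
\end{proof}

\begin{proposition}\label{prop:periods}
Let $\cG$ be a cuspidal Bianchi newform of even weight $k+2$, level $M$ and
trivial character, and let $\phi$ lie in its eigenline.
\begin{itemize}
\item[(i)] There is a number $z(\phi)$ such that
$\cP_\psi(\phi)=\mathfrak g(\psi)\,z(\phi)\,L(\cG,\bar\psi)$ for all $\psi$.
Here $\mathfrak g(\psi)\in\overline\Q^\times$ is a Gauss sum, and
$\mathfrak g(1)=1$.
\item[(ii)] We have
$\cP_K(\phi)^2=c_K\Nm(d)^{k/2}\,\cP_1(\phi)\,\cP_{\epsilon_K}(\phi)$, where
$c_K\in\overline\Q$ is independent of $k$, $\cG$ and $\phi$.
\end{itemize}
\end{proposition}

Part (i) is Hecke's integral formula. Both parts are proved in
Appendix~\ref{app}.

\subsection{The Mazur--Kitagawa $p$-adic $L$-function and Heegner cycles}
We quote three results about elliptic modular forms. The first describes the
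two-variable $p$-adic $L$-function of the Coleman family on the central
critical line \cite{Kit94,Bel12}; the Euler factors are those of
\cite[\S I.14]{MTT86}.

\begin{theorem}[Mazur, Kitagawa, Stevens, Bella\"iche]\label{thm:MK}
There are non-zero periods $\Omega^\pm$ and $\Omega_n^\pm$ with the following
property. For each primitive Dirichlet character $\chi$ of conductor $c$
prime to $N$, there is a function $L_p(\chi,k)$, analytic near $k_0\in\Z_p$,
such that for large $n$
\begin{align*}
L_p(\chi,k_n)&=\Bigl(1-\frac{\chi(p)p^{k_n/2}}{\alpha_n}\Bigr)
\Bigl(1-\frac{\bar\chi(p)p^{k_n/2}}{\alpha_n}\Bigr)
\frac{c^{k_n/2}\,\mathfrak g(\chi)\,L(f_n,\bar\chi)}{\Omega_n^{\chi(-1)}},\\
L_p(\chi,k_0)&=\bigl(1-\chi(p)\bigr)
\frac{c^{k_0/2}\,\mathfrak g(\chi)\,L(f,\bar\chi)}{\Omega^{\chi(-1)}}
\in\overline\Q .
\end{align*}
\end{theorem}

We have absorbed the gamma factors and the $p$-adic periods into
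$\Omega^\pm$ and $\Omega_n^\pm$.

\begin{theorem}[Seveso {\cite[Theorem 6.1]{Sev12}}, after \cite{BD07}]
\label{thm:seveso}
Suppose that $L(f,s)$ has sign $-1$. Then $L_p(1,k)$ vanishes to order at
least two at $k_0$. There are $c_f\in\overline\Q^\times$ and a class
$\kappa_f\in\Sel_\st(\Q,\VV)$, obtained from Heegner cycles by the \'etale
Abel--Jacobi map, such that
\[
\frac{d^2}{dk^2}L_p(1,k)\Big|_{k=k_0}=c_f\,(\log\kappa_f)^2 .
\]
\end{theorem}

Here $\log$ is $\res_p$ followed by an isomorphism
$\mathrm H^1_\st(\Q_p,\VV)\cong L$, namely the Bloch--Kato logarithm
evaluated on the Jacquet--Langlands transfer of $f$. Seveso assumes that
$a_p(f)=p^{k_0/2}$ and that some prime divides $M$ exactly. Both conditions
hold for us.

\begin{theorem}[Rohrlich \cite{Roh88}; see {\cite[Theorem 13.5]{Kat04}}]
\label{thm:rohrlich}
Let $S$ be a finite set of primes not dividing $N$. Then $L(f,\chi)\neq0$ for
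all but finitely many primitive Dirichlet characters $\chi$ unramified outside
$S$.
\end{theorem}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Fix a prime $\ell\nmid ND_F$. Since $p^2$ topologically generates an open
subgroup of $\Z_\ell^\times$, only finitely many $\chi$ of $\ell$-power
conductor have $\chi(p)=\pm1$. By Theorems~\ref{thm:MK}
and~\ref{thm:rohrlich} we can therefore choose $\chi$ of $\ell$-power
conductor with
\[
L_p(\chi,k_0)\,L_p(\chi\epsilon_F,k_0)\ne0 .
\]
Let $\psi=\chi\circ\Nm$. Proposition~\ref{prop:periods}(i) and the
factorisation of base--change $L$-functions give
\[
\mathfrak g(\psi)\,\cP_1(\phi_n)\,L(f_n,\bar\chi)\,L(f_n,\bar\chi\epsilon_F)
=\cP_\psi(\phi_n)\,L(f_n,1)\,L(f_n,\epsilon_F).
\]
As $\epsilon_F$ is odd, each side involves one even and one odd character.
Divide by $\Omega_n^+\Omega_n^-$ and apply Theorem~\ref{thm:MK}. For large
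$n$ we obtain
\[
\cP_1(\phi_n)=e_n\,\cP_\psi(\phi_n)\,
\frac{L_p(\epsilon_F,k_n)}{L_p(\chi,k_n)L_p(\chi\epsilon_F,k_n)}\;L_p(1,k_n).
\]
The factor $e_n$ is made of fixed Gauss sums, Euler factors tending to $1$,
and the $(k_n/2)$-th power of a fixed rational $p$-adic unit. So it converges
to an algebraic number. Insert this in Proposition~\ref{prop:periods}(ii),
and apply Lemma~\ref{lem:bounded} to $\psi$ and $\epsilon_K$. The result is
\[
\cP_K(\phi_n)^2=C_n\,L_p(1,k_n),\qquad C_n\to C\in\overline\Q .
\]
By Theorem~\ref{thm:limit},
\begin{equation}\label{eq:final}
J^2=\lim_{n\to\infty}C_n\,\frac{L_p(1,k_n)}{(k_n-k_0)^2}.
\end{equation}

Suppose that $L(f,s)$ has sign $+1$. A newform of weight $k+2$ and
square--free level has sign $(-1)^{k/2+1}\prod_r(-a_rr^{-k/2})$, where $r$
runs over the primes of the level. For large $n$, the factors at infinity and
at $r\mid M$ agree for $f_n$ and $f$. The factor of $f$ at $p$ is $-1$. Thus
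$f_n$ has sign $-1$, so $L_p(1,k_n)=0$ and $J=0$. We take $s=0$.

Suppose that the sign is $-1$. Then \eqref{eq:final} and
Theorem~\ref{thm:seveso} give $J^2=\frac12Cc_f(\log\kappa_f)^2$. If
$\log\kappa_f=0$, then $J=0$ and we take $s=0$. Otherwise
$s=J/\log\kappa_f$ lies in $L$ and its square is algebraic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $J=0$, take $\mathcal S_K=0$. Otherwise Theorem~\ref{thm:compare} shows
that $\res_p\kappa_f$ generates the line $\mathrm H^1_\st(\Q_p,\VV)$. Hence
$Je=\res_p(\lambda\kappa_f)$ for some $\lambda\in L$. By \eqref{eq:line}, the
restriction of $\lambda\kappa_f$ to $G_K$ is the required class.
\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item[(1)] The twist by $\epsilon_K$ enters only through the convergence of
$\cP_{\epsilon_K}(\phi_n)$. This is why no hypothesis on its central value is
needed.
\item[(2)] The sign condition in \cite{Ven21} comes from taking the
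polynomial attached to $\Psi$ to change sign under conjugation of $K/F$. That
polynomial is a product of two quadratic forms, and both change sign, so it is
invariant. Accordingly Lemma~\ref{lem:AL} holds for every even $k_0$.
\item[(3)] We show that $s$ is algebraic, but not that it lies in $\Q(f)$.
That refinement is stated in \cite{Ven21} under the squareness assumption, and
Theorem~\ref{thm:main} does not require it. Like \cite{Ven21}, we treat the
sum \eqref{eq:J} and not its two terms separately.
\end{itemize}

\appendix
\section{A period relation}\label{app}

We prove Proposition~\ref{prop:periods}. The archimedean place of $F$ splits
in $K$, so one and the same archimedean integral appears in $\cP_K$ and in
$\cP_\psi$. It never has to be evaluated.

\subsection{Modular symbols as toric integrals}
Let $\pi$ be the cuspidal representation of $\mathrm{PGL}_2(\mathbb A_F)$
attached to $\cG$. Put $a(t)=\smat t001$ and $n(r)=\smat1r01$. Let $o$ be the
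base point of hyperbolic $3$-space, with tangent space $\mathfrak m$. The
Eichler--Shimura--Harder map gives
$\phi([s]-[r],P)=\int_r^s\omega_P$ for closed, rapidly decreasing $1$-forms
$\omega_P$ with
\[
\omega_{gP}(g_*Y)=\bigl(\eta(Y\otimes P)\otimes\xi^{\mathrm{new}}\bigr)(g),
\qquad g\in\mathrm{PGL}_2(\C),\ Y\in\mathfrak m .
\]
Here $\eta:\mathfrak m\otimes V_k\to\pi_\infty$ is
$\mathrm{PU}(2)$-equivariant, and $\xi^{\mathrm{new}}$ is the new vector at
the finite places.

Let $Y_0$ be the tangent vector of $t\mapsto a(e^t)o$ at $t=0$, and set
$\xi=\eta(Y_0\otimes q_0^{k/2})\otimes\xi^{\mathrm{new}}$. The polynomial
$q_0=\Nm(xy)$ is fixed by $a(\C^\times)$. Hence $\xi$ is fixed by $a(S^1)$,
and
\begin{equation}\label{eq:pullback}
\omega_{gq_0^{k/2}}\ \text{ pulls back to }\ \xi(ga(t))\,\frac{dt}t\
\text{ along }\ t\mapsto ga(t)o .
\end{equation}
Let $\prod_vW_v$ be the Whittaker function of $\xi$ for the additive
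character with archimedean component
$\mathrm e(z)=\exp(2\pi i\operatorname{Tr}(z/\sqrt{D_F}))$. This character is
unramified at all finite $v$, where we normalise $W_v(1)=1$. Put
\[
z(\phi)=|\cO^\times|\int_0^\infty W_\infty(a(t))\,\frac{dt}t .
\]
The integral converges because $\pi_\infty$ is tempered.

\begin{proof}[Proof of Proposition~\ref{prop:periods}(i)]
We have $q_r=n(r)q_0$, so \eqref{eq:pullback} gives
$\phi([\infty]-[r],q_r^{k/2})=\int_0^\infty\xi(n(r)a(t))\,dt/t$. The Fourier
expansion of the integrand is
\[
\xi(n(r)a(t))=\sum_{0\ne\nu\in\cO}\frac{a_{(\nu)}(\cG)}{\Nm(\nu)^{k/2+1}}\,
\mathrm e(r\nu)\,W_\infty(a(|\nu|t)).
\]
Moreover $\sum_b\psi(b)\mathrm e(b\nu/c)=\mathfrak g(\psi)\bar\psi(\nu)$,
where $\mathfrak g(\psi)=\sum_b\psi(b)\mathrm e(b/c)$ and $b$ runs over
$(\cO/c)^\times$. Integrate termwise against $t^{2s}\,dt/t$ for large $s$,
and continue analytically to $s=0$.
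\end{proof}

Now embed $K$ in $\C$ over $F$, and put
$g_\Psi=\smat{\tau_\Psi}{\tau'_\Psi}11\in\GL_2(\C)$. Then
$\Psi(z)=g_\Psi\smat z00{z'}g_\Psi^{-1}$ and
$q_{\tau_\Psi}=|d|\,g_\Psi q_0$. The form attached to $q_{\tau_\Psi}^{k/2}$
is closed and $\gamma_\Psi$-invariant. Its integral from $\infty$ to
$\gamma_\Psi\infty$ thus equals its integral from $g_\Psi o$ to
$\gamma_\Psi g_\Psi o$. By \eqref{eq:pullback},
\[
\cP_K(\phi)=|d|^{k/2}\sum_{\Psi\in\mathcal E}
\int_1^{|u/u'|}\xi(g_\Psi a(t))\,\frac{dt}t .
\]

Fix one $\Psi$, and let $\bT$ be the torus $\Psi(K^\times)/F^\times$. For a
finite id\`ele $b$ of $K$, write $\Psi(b)\in\gamma\widehat R^\times$ with
$\gamma\in\GL_2(F)$. Then $\gamma^{-1}\Psi\gamma$ is the translate of $\Psi$
by the class of $b$, and
$\xi(\gamma^{-1}g_\Psi a(t))=\xi(\Psi(b)g_\Psi a(t))$. The quotient of
$\bT(F)\backslash\bT(\mathbb A_F)$ by $\widehat\cO_K^\times\times S^1$ is a
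union of circles of equal length, indexed by $\Pic(\cO_K)$. The integrals
above run around these circles equally often. Therefore
\begin{equation}\label{eq:toric}
\cP_K(\phi)\doteq|d|^{k/2}
\int_{\bT(F)\backslash\bT(\mathbb A_F)}\xi(tg_\Psi)\,dt ,
\end{equation}
where $\doteq$ means equality up to a factor independent of $k$, $\cG$ and
$\phi$.

\subsection{Waldspurger's formula}
Let $S$ consist of $\infty$ and the primes dividing $Md$. On the Whittaker
model of $\pi_v$ we use the invariant bilinear form
$\langle W,W'\rangle=\int_{F_v^\times}W(a(y))W'(a(-y))\,d^\times y$. The
following is Waldspurger's period formula combined with the Rankin--Selberg
factorisation of the Petersson product; the adjoint $L$-value cancels between
the two.

\begin{theorem}[Waldspurger {\cite[Propositions 6, 7]{Wal85}}; see
{\cite[\S2]{CST14}}]\label{thm:wald}
Let $\tilde\xi\in\pi$ have Whittaker function $\prod_v\widetilde W_v$, where
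$\widetilde W_v$ is the normalised spherical vector for $v\notin S$. Then
\[
\Bigl(\int_{\bT(F)\backslash\bT(\mathbb A_F)}\tilde\xi(t)\,dt\Bigr)^2
=c\,L^S(\tfrac12,\pi)\,L^S(\tfrac12,\pi\otimes\epsilon_K)\prod_{v\in S}I_v,
\qquad
I_v=\int_{\bT(F_v)}\langle t\widetilde W_v,\widetilde W_v\rangle\,dt,
\]
where $c$ depends only on $K/F$, $S$ and the Haar measures.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:periods}(ii)]
Apply the theorem to $\tilde\xi=\pi(g_\Psi)\xi$. At $v=\infty$ the torus is
diagonalised by $g_\Psi$. At $v\mid M$ it is diagonalised by an element of
$R_v^\times$, because the two idempotents of $\cO_{K,v}$ preserve both
lattices that define $R_v$. Such an element fixes $W_v$. In both cases
\[
I_v\doteq\iint W_v(a(yt))\,W_v(a(-y))\,d^\times y\,d^\times t
=\Bigl(\int W_v(a(y))\,d^\times y\Bigr)^2 .
\]
Thus $I_\infty\doteq z(\phi)^2$, and $I_v\doteq L(\frac12,\pi_v)^2$ for
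$v\mid M$, where $\epsilon_{K,v}$ is trivial.

Let $v\mid d$, with residue field of order $q$, and let $\beta^{\pm1}$ be the
Satake parameters of $\pi_v$. The image of $\cO_{K,v}^\times$ has index two
in $\bT(F_v)$ and fixes $W_v$. A uniformiser of $K_v$ maps to an integral
matrix whose determinant is a uniformiser, so it lies in the double coset of
the Hecke operator. Hence
\[
I_v\doteq\Bigl(1+\frac{q^{1/2}(\beta+\beta^{-1})}{q+1}\Bigr)
\langle W_v,W_v\rangle
\doteq\frac{(1+\beta q^{-1/2})(1+\beta^{-1}q^{-1/2})}
{(1-\beta^2q^{-1})(1-\beta^{-2}q^{-1})}
=L(\tfrac12,\pi_v).
\]
Here we used
$\langle W_v,W_v\rangle\doteq\sum_{j\ge0}q^{-j}
(\beta^j+\beta^{j-2}+\dots+\beta^{-j})^2$. Also
$L(\frac12,\pi_v\otimes\epsilon_{K,v})=1$.

So the finite $I_v$ restore exactly the missing Euler factors. By
\eqref{eq:toric} and part (i),
\[
\cP_K(\phi)^2\doteq\Nm(d)^{k/2}z(\phi)^2L(\cG,1)L(\cG,\epsilon_K)
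\doteq\Nm(d)^{k/2}\,\cP_1(\phi)\,\cP_{\epsilon_K}(\phi).
\]
This is the required identity with some $c_K\in\C$. If
$\cP_1(\phi)\cP_{\epsilon_K}(\phi)\ne0$ for some $\cG$ and $\phi$, then
scaling $\phi$ to be algebraic shows that $c_K\in\overline\Q$. Otherwise we
may take $c_K=0$.
\end{proof}

\end{document}
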